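\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\hs}{{\mathcal H}^1}
\newcommand{\Es}{{\mathcal E}}
\newcommand{\Ws}{{\mathcal W}}
\newcommand{\Vs}{{\mathcal V}}
\newcommand{\Ds}{{\mathcal D}}
\newcommand{\fs}{{\mathcal F}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{{\mathbf 1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[The size effect law for cohesive fracture]
{The size effect law for cohesive fracture\\ with free crack path}
\author{Claude}
\date{Autonomous unpublished manuscript}

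\begin{document}
\begin{abstract}
We determine how the strength of a linearly elastic planar body with a cohesive energy of Barenblatt's type depends on its size $h$, with no restriction on the shape or the number of cracks. The nominal strength is the supremum of the loads at which the potential energy has a local minimum on the load--displacement diagram. As $h\to0$ it tends to the load of limit analysis. As $h\to+\infty$ it tends to the load given by the stress criterion if the elastic stress is bounded, it is asymptotic to a multiple of $h^{\alpha-1}$ if there is a notch with stress singularity $r^{\alpha-1}$, and it is of order $h^{-1/2}$ if there is a crack. In antiplanar shear we recover Irwin's criterion, with its exact constant, for every cohesive law.
\end{abstract}
\maketitle
{\small \tableofcontents}

\section{Introduction}
\label{intr}
Geometrically similar specimens of the same material do not fail at the same nominal stress. The dependence of the nominal strength $\sigma_N$ on the size $h$ is known as the \emph{size effect law} (see \cite{Baz}, \cite{BP}). Small specimens are expected to follow limit analysis. Large ones are expected to follow a stress criterion if they are smooth, the law $\sigma_N\sim h^{-1/2}$ of Griffith and Irwin if they contain a crack, and an intermediate power law if they contain a sharp notch (see \cite{Le}). In this paper we derive all these regimes from a single cohesive energy, without prescribing where or how the body breaks.

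Let $\Om\subseteq\R^2$ be a linearly elastic body, in plane elasticity or in antiplanar shear, and let $\Om_h:=h\Om$. Following Barenblatt \cite{Ba}, we assign to a displacement $u$ the energy
\begin{equation}
\label{enintr}
\Es(u)=\int_{\Om_h}\tfrac12\,\C e(u)\cdot e(u)\,dx+S(u),
\qquad
S(u)=\int_{J_u}\varphi(|[u]|_\nu)\,d\hs .
\end{equation}
Here $e(u)$ is the elastic strain, and $J_u$ is an arbitrary rectifiable set, possibly of infinite length. The quantity $|[u]|_\nu$ measures the opening, and it may weigh tension, compression and shear differently. The function $\varphi$ is nondecreasing and concave, with $\varphi(0)=0$. Its slope $a=\varphi'(0)$ is the strength of the material, and $G_c=\varphi(+\infty)$ is its toughness.

The size effect for \eqref{enintr} was studied by Giacomini \cite{Gi}, in antiplanar shear, within the theory of Francfort and Marigo \cite{FM}. He proved that under nominal strains of order $h^{-1/2}$ the cohesive evolutions obtained by step by step global minimization converge to a brittle evolution. He also proved that larger loads produce immediate rupture, and he attributed this to global minimization. Indeed, detaching the body from the grips costs an energy of order $h$, while carrying a nominal stress $F$ costs $F^2h^2$. Hence a global minimizer never carries more than $Ch^{-1/2}$, even in a flawless bar under uniform tension. The strength $a$ and the difference between smooth, notched and cracked bodies disappear from the scaling. To see them one has to look at metastable states.

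We use the following notion of metastability, which contains no additional parameter. A testing machine records two numbers, the force $F$ and the displacement $\Delta$ of the grips. At each point of the $(\Delta,F)$ plane we take the infimum of the potential energy $\Es(u)-\lambda\Delta$ over \emph{all} the displacements which produce that record. We call the dead load $\lambda$ \emph{sustainable} if the resulting function of two variables has a local minimum, and we define $\sigma_N(h)$ as the supremum of the sustainable loads. Equivalently, $\sigma_N(h)$ is the peak of the load--displacement curve traced by controlling the inelastic part of $\Delta$. Controls of this type are used in experiments to follow snap-back branches \cite{ON}.

Our main result can be summarized as follows. The precise assumptions and statements are in Section \ref{mainressec}.

\begin{theorem}
\label{mainintr}
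The nominal strength has the following behavior.
\begin{itemize}
\item[(a)] As $h\to0$, $\sigma_N(h)$ tends to the collapse load $\lambda_L$ of limit analysis.
\item[(b)] If the elastic stress is bounded, then as $h\to+\infty$, $\sigma_N(h)$ tends to the load $\lambda_Y$ at which the elastic stress first reaches the strength of the material.
\item[(c)] If the dominant singularity is a notch where the stress is $k\sigma_\infty$ to leading order, with $\sigma_\infty$ homogeneous of degree $\alpha-1$ and $\frac12<\alpha<1$, then
$$
\lim_{h\to+\infty}k\,h^{1-\alpha}\sigma_N(h)=\kappa\in\,]0,+\infty[.
$$
The notch toughness $\kappa$ is given by a variational problem in the infinite wedge. It does not depend on the rest of the body.
\item[(d)] If the dominant singularity is a crack tip, then $\sigma_N(h)$ is comparable to $(1+h)^{-1/2}$ for all $h>0$. In isotropic antiplanar shear with unit modulus, the stress intensity factor at the onset of propagation tends to Irwin's value $\sqrt{2G_c}$, whatever the shape of $\varphi$.
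\end{itemize}
\end{theorem}

The expression $(1+h)^{-1/2}$ is that of Ba\v zant's law \cite{Baz}. We also show that the exponents, and the constant in (b), are not tied to our notion of metastability. They govern the nucleation of cracks along every continuous loading process which satisfies the energy inequality and the stress bound, for any irreversibility condition (Theorem \ref{main5}).

Let us recall what was known. Local minimizers of cohesive energies are well understood in one-dimensional models (see \cite{BDG}, \cite{MT}). On a prescribed straight path, the relation between the theories of Barenblatt and Griffith goes back to Willis \cite{Wi} and Rice \cite{Ri}. For free cracks, Charlotte, Laverne and Marigo \cite{CLM} and Dal Maso and Garroni \cite{DG} obtained the stress bound as a necessary condition for local minimality. The role of elastic singularities in the initiation of \emph{brittle} cracks was clarified by Chambolle, Giacomini and Ponsiglione \cite{CGP}, in a model which has no finite strength. Cohesive evolutions with a free path have recently been constructed by Crismale and Friedrich \cite{CF}, for energies with an activation threshold and under global stability. The idea that one variational model should contain limit analysis, strength criteria and Griffith's theory is put forward by Bourdin, Marigo, Maurini and Zolesi \cite{BMMZ}. Nucleation at notches has been investigated numerically in \cite{TLBMM} and \cite{BM}. We are not aware of an earlier proof of any of the laws (b), (c), (d) when the crack path is free.

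The main difficulty is to bound the energy released by an arbitrary crack. Small openings act like a plastic strain, and may be spread over the whole body. Large openings occur on a set of controlled length, but their amplitude is not controlled, and in plane elasticity they cannot be truncated. We handle both at once by proving that, for every bounded equilibrated stress field $\tau$ and every perturbation $w$ with $S(w)\le h/C_\eps$,
\begin{equation}
\label{keyintr}
-\int_{\Om_h}\tau\cdot e(w)\,dx\le\|\tau\|_*\,S(w)\Big(\frac{1+\eps}{a}+C_\eps\|e(w)\|_{L^2}\Big).
\end{equation}
Here $\|\tau\|_*$ is the supremum of the gauge dual to $|\cdot|_\nu$, the constant $1/a$ is sharp, and $C_\eps$ does not depend on $h$. The proof uses the slicing argument of Chambolle, Conti and Francfort \cite{CCF}, and a Whitney covering in the spirit of \cite{CCI} and \cite{CCS}. The idea of estimating the released energy by modifying the stress field is taken from \cite{CGP}. Inequality \eqref{keyintr} gives the lower bounds in (a) and (b). Together with a cut-off construction, it localizes the problem at the notch. A semiconcavity property then turns the convergence of energies into the convergence of peak loads. The constant in (d) comes from a version of Rice's translation argument and from the theorem of Bonnet and David on the crack tip \cite{BD}.

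We do not treat three-dimensional bodies or unilateral contact. In plane elasticity the constant for a crack is characterized by the wedge problem, but we do not compute it. Theorem \ref{main5} is an a priori estimate, and does not assert that loading processes exist.

Section \ref{prel} fixes the setting, and Section \ref{diagsec} introduces the nominal strength. The results are stated in Section \ref{mainressec} and proved in Sections \ref{main1sec}--\ref{main5sec}. Section \ref{auxsec}, which depends only on Section \ref{prel}, contains the proofs of \eqref{keyintr} and of a Korn--Poincar\'e inequality for cohesive energies.

\section{Preliminaries}
\label{prel}
We collect here the notation, the standing assumptions and the results we quote.

\medskip\noindent
{\bf Basic notation.}
\begin{itemize}
\item[-] $B(x,r)$ is the open disc with center $x$ and radius $r$, and $B_r:=B(0,r)$;
\item[-] the \emph{size} of a countable family of discs is the sum of their radii;
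\item[-] $\|\cdot\|$ is the $L^2$ norm, and $|X|$ is the Lebesgue measure of $X$;
\item[-] $c$ and $C$ are positive constants which may change from line to line, and never depend on $h$.
\end{itemize}

\medskip\noindent
{\bf Displacements with jumps.}
Displacements take values in $\R^d$, with $d=1$ in antiplanar shear and $d=2$ in plane elasticity. If $d=2$, $Eu$ is the symmetric part of $Du$, and $\odot$ is the symmetric tensor product. If $d=1$ we set $Eu:=Du$ and $\zeta\odot\nu:=\zeta\nu$; in this case $BD$ and $SBD$ stand for $BV$ and $SBV$, and the rigid motions are the constants. For $u\in SBD$ we have
$$
Eu=e(u)\,dx+[u]\odot\nu\;\hs\llcorner J_u,
$$
where $\nu$ is the normal to the jump set $J_u$. We refer to \cite{ACD}, \cite{AFP} and \cite{Te} for slicing, traces, Poincar\'e's inequality, and the embedding $BD(V)\subseteq L^2(V)$ on bounded Lipschitz planar domains.

\medskip\noindent
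{\bf The material.}
Let $Q(\xi):=\frac12\C\xi\cdot\xi$ be a positive definite quadratic form on strains. Let $\varphi:[0,+\infty[\to[0,+\infty[$ be nondecreasing and concave, with
$$
\varphi(0)=0,\qquad a:=\varphi'(0)\in\,]0,+\infty[,\qquad G_c:=\sup\varphi<+\infty .
$$
For $\zeta\in\R^d$ and a unit vector $\nu$, let $|\zeta|_\nu$ be continuous in $(\zeta,\nu)$, convex and positively $1$-homogeneous in $\zeta$, positive for $\zeta\ne0$, and such that $|-\zeta|_{-\nu}=|\zeta|_\nu$. The model case is $|\zeta|_\nu=|\zeta|$. For a stress $\tau$ we set
$$
|\tau|_*:=\max\{\tau\cdot(\zeta\odot\nu)\,:\,|\nu|=1,\ |\zeta|_\nu\le1\},
$$
and for a stress field we set $\|\tau\|_*:=\esssup|\tau|_*$. The gauge $|\cdot|_*$ is convex and comparable to the Euclidean norm. The strength criterion of the material is $|\tau|_*\le a$. We define
$$
S(w):=\int_{J_w}\varphi(|[w]|_\nu)\,d\hs,\qquad
S_0(w):=a\int_{J_w}|[w]|_\nu\,d\hs,\qquad
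\Es(w):=\int Q(e(w))\,dx+S(w).
$$
The map $s\mapsto S(sw)$ is nondecreasing and concave on $[0,+\infty[$, and $S(w+v)\le S(w)+S_0(v)$.

\medskip\noindent
{\bf The body.}
Let $\Om$ be a bounded, simply connected Lipschitz domain with piecewise $C^1$ boundary. Let $\Gamma\subseteq\Omb$ be a finite union of compact $C^1$ arcs. They meet each other, and $\partial\Om$ if they are not contained in it, only at their endpoints and at positive angles. The set $\Gamma$ consists of the traction-free boundary and of the preexisting cracks; a hole is represented by a closed curve in $\Gamma$. The load is applied on $\partial_D\Om:=\partial\Om\setminus\Gamma\neq\emptyset$. We set $\Om_h:=h\Om$, $\Gamma_h:=h\Gamma$, and
$$
\Vs_h:=\{w\in SBD(\R^2\setminus\Gamma_h)\,:\,w=0\text{ outside }\Om_h,\ e(w)\in L^2\}.
$$
For $w\in\Vs_h$, $J_w$ and $Ew$ are always taken in $\R^2\setminus\Gamma_h$. Thus jumps on $\Gamma_h$ are free, while a nonzero trace on $h\partial_D\Om$ is counted as a crack.

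\medskip\noindent
{\bf Stress fields.}
For $\tau\in L^2(\Om_h)$ let
$$
L_\tau(w):=-\int\tau\cdot e(w)\,dx .
$$
We say that $\tau$ is \emph{equilibrated} if $L_\tau(w)=0$ for all $w\in\Vs_h$ with $\hs(J_w)=0$. This means that $\operatorname{div}\tau=0$ and that the traction vanishes on each side of $\Gamma_h$.

Let $\Ds A:=\nabla^\perp A$ if $d=1$, and $\Ds A:=\operatorname{cof}\nabla^2A$ if $d=2$. We use the classical representation by stress functions. Suppose that $|\tau|\le C\dist(\cdot,Z)^{\beta-1}$ for a finite set $Z$ and some $\beta\in\,]0,1]$. Then $\tau$ is equilibrated if and only if $\tau=\Ds A$, where $A\in H^d(\Om_h)\cap C^{d-1}(\Omb_h)$ and, for every connected component $\Gamma_h^i$ of $\Gamma_h$, there is a polynomial $q_i$ of degree less than $d$ such that
\begin{equation}
\label{airy}
\nabla^j(A-q_i)=0\quad\text{on }\Gamma_h^i,\qquad 0\le j<d .
\end{equation}

An \emph{elementary crack} is a function $v=\phi\,\zeta\,\1_{\{x\cdot\nu>s\}}$, with $\zeta\in\R^d$ and $0\le\phi\in C^\infty_c(\Om_h\setminus\Gamma_h)$. If $\tau$ is equilibrated, then for a.e.\ $s$
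\begin{equation}
\label{elem}
L_\tau(v)=\int_{\{x\cdot\nu=s\}}\phi\,\tau\cdot(\zeta\odot\nu)\,d\hs,
\qquad
S_0(v)=a|\zeta|_\nu\int_{\{x\cdot\nu=s\}}\phi\,d\hs .
\end{equation}
Consequently $L_\tau(v)/S_0(v)$ can be made larger than any given number below $\|\tau\|_*/a$.

\medskip\noindent
{\bf Two results on brittle fractures.}
The following results concern $d=1$, and are used only in Section \ref{main4sec}. Let $\Gamma_\infty:=\,]-\infty,0]\times\{0\}$ and, in polar coordinates with $|\theta|<\pi$,
\begin{equation}
\label{tip}
u_\infty:=\sqrt{2r/\pi}\,\sin(\theta/2).
\end{equation}

\begin{theorem}[Bonnet and David \cite{BD}]
\label{bonnetdavid}
If $y\in SBV(B_R\setminus\Gamma_\infty)$ is bounded and $y=u_\infty$ near $\partial B_R$, then
$$
\int_{B_R}|\nabla u_\infty|^2\,dx\le\int_{B_R}|\nabla y|^2\,dx+\hs(J_y\setminus\Gamma_\infty).
$$
\end{theorem}

It is proved in \cite{BD} that $(u_\infty,\Gamma_\infty)$ is a global minimizer of the Mumford--Shah functional. Since $\R^2\setminus\Gamma_\infty$ is connected, there is no topological restriction on the competitors. The competitor $(y,\Gamma_\infty\cup\overline{J_y})$ gives the inequality when $\hs(\overline{J_y}\setminus J_y)=0$. The general case follows from the approximation result \cite[Theorem C]{DFP} and a cut-off near $\partial B_R$.

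\begin{proposition}[{Giacomini \cite[Proposition 9.1]{Gi}}]
\label{giac}
Let $\psi_j:[0,+\infty[\to[0,1]$ satisfy $\psi_j(s)\ge\min\{c_js,d_j\}$, with $c_j\to+\infty$ and $d_j\nearrow1$. Let $O$ be open and bounded, and let $y_j\in SBV(O)$ converge to $y$ weakly$^*$ in $BV(O)$. If $\|\nabla y_j\|^2+\int_{J_{y_j}}\psi_j(|[y_j]|)\,d\hs$ is bounded, then $y\in SBV(O)$ and
$$
\|\nabla y\|\le\liminf_j\|\nabla y_j\|,\qquad
\hs(J_y)\le\liminf_j\int_{J_{y_j}}\psi_j(|[y_j]|)\,d\hs .
$$
\end{proposition}

\section{The load--displacement diagram in the cohesive case}
\label{diagsec}
Fix $g\in H^1(\Om;\R^d)$. Let $u_1\in H^1(\Om\setminus\Gamma;\R^d)$ minimize the elastic energy under the condition $u_1=g$ on $\partial_D\Om$, and assume that $\sigma_1:=\C e(u_1)\ne0$. We set
$$
u_h(x):=hu_1(x/h),\qquad\sigma_h(x):=\sigma_1(x/h),\qquad
I_h:=\int_{\Om_h}\sigma_h\cdot e(u_h)\,dx=h^2I_1 .
$$
The field $\sigma_h$ is equilibrated. The \emph{nominal stress} carried by a stress field $\tau$ is
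$$
F_h(\tau):=\frac1{I_h}\int_{\Om_h}\tau\cdot e(u_h)\,dx .
$$
For example, if $g$ translates one grip and fixes the other, and $\tau$ is equilibrated, then $F_h(\tau)$ is a fixed multiple of the force on the grip divided by $h$.

An \emph{admissible displacement} is given by $t\in\R$ and $w\in\Vs_h$, through $u=tu_h+w$. Its boundary datum is $t\,h\,g(x/h)$, its surface energy is $S(u):=S(w)$, and $\Es(u):=\int_{\Om_h}Q(e(u))\,dx+S(u)$. Its nominal stress, its conjugate displacement and the inelastic part of the latter are
$$
F:=F_h(\C e(u)),\qquad \Delta:=I_ht,\qquad m:=\Delta-I_hF=L_{\sigma_h}(w).
$$
Notice that $e(u)-Fe(u_h)=e(w)+mI_h^{-1}e(u_h)=:T_hw$ depends only on $w$. We set
\begin{equation}
\label{defb}
b_h(w):=\int_{\Om_h}Q(T_hw)\,dx=\int_{\Om_h}Q(e(w))\,dx-\frac{m^2}{2I_h}.
\end{equation}
Expanding the squares, we find that the potential energy under the dead load $\lambda$ is
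\begin{equation}
\label{split}
\Es(u)-\lambda\Delta=-\tfrac12I_h\lambda^2+\tfrac12I_h(F-\lambda)^2+b_h(w)+S(w)-\lambda m .
\end{equation}
The first term on the right is the potential energy of the elastic solution $\lambda u_h$. Let
$$
\Ws_h(m):=\inf\{b_h(w)+S(w)\,:\,w\in\Vs_h,\ L_{\sigma_h}(w)=m\}.
$$
We shall not need this infimum to be attained. Using $(F,m)$ as coordinates in the $(\Delta,F)$ plane, the infimum of the potential energy at a given point of the diagram is
$$
\Pi_\lambda(F,m):=-\tfrac12I_h\lambda^2+\tfrac12I_h(F-\lambda)^2+\Ws_h(m)-\lambda m .
$$

\begin{definition}
A load $\lambda\ge0$ is \emph{sustainable} if $\Pi_\lambda$ has a local minimum point in $\R^2$. The \emph{nominal strength} $\sigma_N(h)$ is the supremum of the sustainable loads.
\end{definition}

Taking $u=0$, with $t$ arbitrary, we see that
\begin{equation}
\label{rupture}
\Ws_h(m)\le G_c\,\hs(\partial_D\Om)\,h\qquad\text{for all }m .
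\end{equation}
We state the other elementary properties of $\Ws_h$ in a form which will also apply to the wedge.

\begin{lemma}
\label{semi}
Let $b\ge0$ be a quadratic form and $L\ne0$ a linear form on a vector space of displacements on which $S_0$ is finite. Let $f(m):=\inf\{b(w)+S(w):L(w)=m\}$. Then $f(0)=0$, and $f$ is nondecreasing and locally Lipschitz on $[0,+\infty[$. At every point $m>0$ of differentiability we have
\begin{align}
\label{semi1}
f'(m)&\le 2f(m)/m,\\
\label{semi2}
f'(m)&\le\frac{f(m)-f((1-\theta)m)}{\theta m}+4\theta\,\frac{f(m)}m&&\text{for }0<\theta\le\tfrac12,\\
\label{semi3}
f'(m)L(v)&\le S_0(v)+2\sqrt{f(m)b(v)}&&\text{for every }v .
\end{align}
Moreover $f(m)-\lambda m$ has a local minimum point in $\R$ if $0\le\lambda<\esssup_{m>0}f'$, and has none if $\lambda>\esssup_{m>0}f'$.
\end{lemma}

\begin{proof}
For $m\ge0$ we have $f(m)=\inf\{m^2b(w)+S(mw):L(w)=1\}$. Hence $f$ is nondecreasing, $f(m)/m^2$ is nonincreasing, and
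\begin{equation}
\label{semi0}
f(m)\le m^2b(w)+mS_0(w)\qquad\text{whenever }L(w)=1 .
\end{equation}
This gives \eqref{semi1} and the local Lipschitz continuity. On $[m/2,m]$ the infimum can be restricted to those $w$ with $m^2b(w)/4\le f(m)+\eps$, for any $\eps>0$. Therefore $x\mapsto f(x)-4f(m)x^2/m^2$ is concave on this interval, and \eqref{semi2} follows.

Inequality \eqref{semi3} is trivial if $L(v)\le0$. Otherwise we add $sv$, with $s>0$, to a minimizing sequence for $f(m)$. We obtain
$$
f(m+sL(v))\le f(m)+2s\sqrt{f(m)b(v)}+s^2b(v)+sS_0(v),
$$
and we let $s\to0$.

By the same scaling, $f$ is nonnegative and nonincreasing on $]-\infty,0]$. So $f(m)-\lambda m$ is strictly decreasing on $\R$ if $\lambda>\esssup f'$. If $0\le\lambda<\esssup f'$, there are $0\le m_1<m_2$ such that this function is smaller at $m_1$ than at $m_2$. Any of its minimum points in $[0,m_2]$ is then a local minimum point in $\R$.
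\end{proof}

In particular, setting $\Lambda(h):=\sup_{m>0}\Ws_h(m)/m$, we have
\begin{equation}
\label{peak}
\sigma_N(h)=\esssup_{m>0}\Ws_h'(m),\qquad \Lambda(h)\le\sigma_N(h)\le2\Lambda(h).
\end{equation}
Thus $\sigma_N(h)$ is the peak of the load--displacement curve $F=\Ws_h'(m)$, $\Delta=I_hF+m$.

\section{The main results}
\label{mainressec}
The first result requires no assumption on the elastic stress. The collapse load of limit analysis is
$$
\lambda_L:=\sup\{F_h(\tau)\,:\,\tau\text{ equilibrated in }\Om_h,\ \|\tau\|_*\le a\}.
$$
It is finite and does not depend on $h$.

\begin{theorem}
\label{main1}
We have $\sigma_N(h)\le\lambda_L$ for all $h>0$, and $\sigma_N(h)\to\lambda_L$ as $h\to0$. Moreover $\Lambda(h)$ is nonincreasing and $\sqrt h\,\Lambda(h)$ is nondecreasing, so that
\begin{equation}
\label{monot}
\tfrac12\sqrt{h/h'}\;\sigma_N(h)\le\sigma_N(h')\le2\sigma_N(h)\qquad\text{for }h\le h'.
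\end{equation}
\end{theorem}

The behavior for large $h$ depends on the singularities of $\sigma_1$. If there are none, it is governed by the stress criterion.

\begin{theorem}
\label{main2}
Assume that $\sigma_1$ is bounded, and let $\lambda_Y:=a/\|\sigma_1\|_*$.
\begin{itemize}
\item[(a)] For every $\lambda\in[0,\lambda_Y[$ there are $c,s_0>0$, independent of $h$, such that
$$
\Es(u)-\lambda\Delta\ge-\tfrac12I_h\lambda^2+cS(u)
$$
for every admissible displacement with $S(u)\le s_0\min\{1,h\}$.
\item[(b)] We have $\sigma_N(h)\ge\lambda_Y$ for all $h>0$, and $\sigma_N(h)\to\lambda_Y$ as $h\to+\infty$.
\end{itemize}
\end{theorem}

Let us come to notches and cracks. Let $W$ be an open sector with vertex $0$ and opening in $]\pi,2\pi]$, and let $\alpha\in[\frac12,1[$. Let $\sigma_\infty=\Ds A_\infty\neq0$, where $A_\infty$ is homogeneous of degree $d-1+\alpha$ in $W$, is smooth up to each side of $W$ away from $0$, and vanishes on $\partial W$ together with its derivatives of order less than $d$. We make the following assumption.
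\begin{itemize}
\item[(N)] There are $r_1>0$, $k>0$, $\beta\in\,]\alpha,1]$ and a finite set $Z\subseteq\Gamma$ containing $0$ such that $\Om\setminus\Gamma$ and $\Gamma$ coincide in $B_{r_1}$ with $W$ and $\partial W$ respectively, and
$$
|\sigma_1-k\sigma_\infty|\le C|x|^{\beta-1}\ \text{ in }W\cap B_{r_1},
\qquad
|\sigma_1|\le C\dist(\cdot,Z)^{\beta-1}\ \text{ in }\Om\setminus B_{r_1}.
$$
\end{itemize}
This is the usual expansion of an elastic solution at a corner (see \cite{Gr}), when the singularity at $0$ is stronger than all the others. Under the load $\lambda$, the intensity factor of the elastic stress in $\Om_h$ is $kh^{1-\alpha}\lambda$.

Let $\Vs_\infty$ be the space of all $w\in SBD(W)$ with bounded support and $e(w)\in L^2$, extended by zero outside $W$. We define the \emph{notch toughness} $\kappa$ by
\begin{equation}
\label{cell}
f_\infty(\mu):=\inf\{\Es(w)\,:\,w\in\Vs_\infty,\ L_{\sigma_\infty}(w)=\mu\},
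\qquad
\kappa:=\esssup_{\mu>0}f_\infty'(\mu).
\end{equation}

\begin{theorem}
\label{main3}
Assume {\rm (N)}. Then $0<\kappa<+\infty$, and
\begin{equation}
\label{law}
c(1+h)^{\alpha-1}\le\sigma_N(h)\le C(1+h)^{\alpha-1}\qquad\text{for all }h>0 .
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] if $\alpha>\frac12$, then $kh^{1-\alpha}\sigma_N(h)\to\kappa$ as $h\to+\infty$;
\item[(b)] if $\alpha=\frac12$, then the load $\sigma_N^\eta(h):=\esssup\{\Ws_h'(m):0<m<\eta h^{3/2}\}$ satisfies
$$
\lim_{\eta\to0}\limsup_{h\to+\infty}\big|k\sqrt h\,\sigma_N^\eta(h)-\kappa\big|=0 .
$$
\end{itemize}
\end{theorem}

In the range $m<\eta h^{3/2}$ we shall see that $\Ws_h\le C\eta h$, so that the new crack is short compared to the body. Thus $\sigma_N^\eta$ is the load at the onset of propagation. The restriction is natural for $\alpha=\frac12$, since a macroscopic crack may go on growing stably under larger loads of the same order.

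If $\varphi(s)=G_c\varphi_0(as/G_c)$ and $\C=\mathsf E\,\C_0$, rescaling lengths by $\mathsf EG_c/a^2$ and displacements by $G_c/a$ in \eqref{cell} gives
$$
\kappa=\kappa_0\,a^{2\alpha-1}(\mathsf EG_c)^{1-\alpha},
$$
with $\kappa_0$ independent of $a$, $G_c$ and $\mathsf E$. This is the form of the criterion proposed by Leguillon \cite{Le}. For a crack in antiplanar shear the constant is independent of $\varphi_0$ as well.

\begin{theorem}
\label{main4}
Let $d=1$, $Q(\xi)=\frac12|\xi|^2$, $W=\R^2\setminus\Gamma_\infty$ and $\sigma_\infty=\nabla u_\infty$, with $u_\infty$ as in \eqref{tip}. Then
$$
\kappa=\lim_{\mu\to+\infty}\frac{f_\infty(\mu)}\mu=\sqrt{2G_c}.
$$
\end{theorem}

Finally we consider evolutions. A \emph{loading process} in $\Om_h$ consists of admissible displacements $u(s)$, loads $\lambda(s)$ and crack energies $D(s)$, for $s\in[0,1]$. It starts from $t=0$, $w=0$, and has the following properties.
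\begin{itemize}
\item[(P1)] The load $\lambda$ is absolutely continuous and nondecreasing, with $\lambda(0)=0<\lambda(s)$ for $s>0$. The function $m(s)$ is continuous. The function $D$ is nondecreasing, and $D(s)\ge S(u(s))$.
\item[(P2)] For $d\lambda$-a.e.\ $s$ we have $F(s)=\lambda(s)$ and $\|\C e(u(s))\|_*\le a$.
\item[(P3)] For every $s$ we have
$\displaystyle\int_{\Om_h}Q(e(u(s)))\,dx+D(s)-\lambda(s)\Delta(s)\le-\int_0^s\Delta\,d\lambda$.
\end{itemize}
The condition on $D$ allows for any memory of the previous openings, such as the maximal opening used in \cite{Gi}. By (P2), equilibrium and the stress bound are required only while the load increases, so that viscous or dynamic transitions at constant load are allowed. Given $D_*>0$ and a process with $D(1)>D_*$, its \emph{nucleation load} is
$$
\lambda_*:=\sup\{\lambda(s)\,:\,D(s)\le D_*\}.
$$

\begin{theorem}
\label{main5}
Fix $D_*>0$. The following estimates hold uniformly over all loading processes in $\Om_h$ with $D(1)>D_*$.
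\begin{itemize}
\item[(a)] If $\sigma_1$ is bounded, then $D(s)=0$ as long as $\lambda(s)<\lambda_Y$, and $\lambda_*\to\lambda_Y$ as $h\to+\infty$.
\item[(b)] If {\rm (N)} holds, then $ch^{\alpha-1}\le\lambda_*\le Ch^{\alpha-1}$ for $h$ large, where $c$ and $C$ may depend on $D_*$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{main1}}
\label{main1sec}
We begin with the monotonicity. The substitutions $w(x)=hv(x/h)$ and $w(x)=\sqrt h\,v(x/h)$ give
\begin{align*}
h^{-2}\Ws_h(h^2m)&=\inf\Big\{b_1(v)+\frac1h\int_{J_v}\varphi(h|[v]|_\nu)\,d\hs\Big\},\\
h^{-1}\Ws_h(h^{3/2}m)&=\inf\Big\{b_1(v)+\int_{J_v}\varphi(\sqrt h\,|[v]|_\nu)\,d\hs\Big\},
\end{align*}
where both infima are over $v\in\Vs_1$ with $L_{\sigma_1}(v)=m$. The first expression is nonincreasing in $h$ because $\varphi$ is concave, and the second is nondecreasing. Dividing by $m$ and taking the supremum, we obtain $\Lambda(h)$ and $\sqrt h\Lambda(h)$ respectively. Then \eqref{monot} follows from \eqref{peak}.

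Let us prove that $\sigma_N(h)\le\lambda_L$. Let $\lambda=\Ws_h'(m)$ for some $m>0$, let $M:=2\sqrt{\Ws_h(m)}$, and let $\|\xi\|_Q^2:=\int Q(\xi)\,dx$. For a strain field $\xi\in L^2(\Om_h)$ we set
$$
G(\xi):=\inf_{v\in\Vs_h}\big\{S_0(v)-\lambda L_{\sigma_h}(v)+M\|T_hv-\xi\|_Q\big\}.
$$
By \eqref{semi3} we have $|G(\xi)|\le M\|\xi\|_Q$, and $G$ is sublinear. The Hahn--Banach theorem gives $\vartheta\in L^2(\Om_h)$ with $-\int\vartheta\cdot\xi\,dx\le G(\xi)$ for all $\xi$. In particular
$$
-\int\vartheta\cdot T_hv\,dx\le S_0(v)-\lambda L_{\sigma_h}(v)\qquad\text{for all }v\in\Vs_h .
$$
Since $\int\sigma_h\cdot T_hv\,dx=0$, we may subtract a multiple of $\sigma_h$ from $\vartheta$ and assume that $F_h(\vartheta)=0$. Then $\tau:=\lambda\sigma_h+\vartheta$ satisfies $F_h(\tau)=\lambda$ and $L_\tau\le S_0$ on $\Vs_h$. Testing with $\pm v$, where $v$ has no jumps, we see that $\tau$ is equilibrated. By \eqref{elem} we get $\|\tau\|_*\le a$. Hence $\lambda\le\lambda_L$.

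It remains to prove the lower bound as $h\to0$. Let $\tau$ be equilibrated in $\Om$, with $\|\tau\|_*\le a$ and $F_1(\tau)=\lambda>0$, and let $\tau_h:=\tau(\cdot/h)$. Fix $M>0$ and $\eps>0$. Let $w\in\Vs_h$ satisfy
$$
L_{\sigma_h}(w)=m:=Mh^2,\qquad b_h(w)+S(w)\le\Ws_h(m)+h^2\le(\lambda_LM+1)h^2 .
$$
By \eqref{defb} we have $\|e(w)\|\le C_Mh$. So Proposition \ref{key} applies for $h$ small, and gives $L_{\tau_h}(w)\le(1+2\eps)S(w)$. On the other hand
$$
L_{\tau_h}(w)=\lambda m-\int\tau_h\cdot T_hw\,dx\ge\lambda m-b_h(w)-Ch^2,
$$
with $C$ independent of $M$. Therefore $(1+2\eps)\Ws_h(m)/m\ge\lambda-C/M$ for $h$ small. Since $M$, $\eps$ and $\tau$ are arbitrary, $\liminf_{h\to0}\sigma_N(h)\ge\lambda_L$. \qed

\section{Proof of Theorem \ref{main2}}
\label{main2sec}
Let $0\le\lambda<\lambda_Y$, and choose $\eps>0$ with $(1+\eps)\lambda<\lambda_Y$. Let $w\in\Vs_h$ satisfy $S(w)\le s_0\min\{1,h\}$, with $s_0$ small, and let $m=L_{\sigma_h}(w)$. Proposition \ref{key}, applied to $\pm\sigma_h$, gives $|m|\le CS(w)(1+\|e(w)\|)$. By \eqref{defb} we have
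\begin{equation}
\label{ewb}
\|e(w)\|\le C\big(\sqrt{b_h(w)}+|m|/h\big).
\end{equation}
For $s_0$ small, these two inequalities imply $\|e(w)\|\le C(\sqrt{b_h(w)}+s_0)$. Using Proposition \ref{key} again we get
$$
\lambda m\le(1+\eps)\frac\lambda{\lambda_Y}S(w)+CS(w)\big(\sqrt{b_h(w)}+s_0\big).
$$
Since $S(w)\sqrt{b_h(w)}\le\sqrt{s_0}\,(b_h(w)+S(w))$, we can fix $s_0$ and $c>0$ so that
\begin{equation}
\label{barrier}
\lambda m\le(1-c)\big(b_h(w)+S(w)\big).
\end{equation}
In view of \eqref{split}, this proves (a).

By \eqref{barrier}, $\Ws_h(m)\ge\min\{\lambda m,s_0,s_0h\}$ for $m>0$. Hence
\begin{equation}
\label{slope0}
\liminf_{m\to0^+}\Ws_h(m)/m\ge\lambda_Y,
\end{equation}
and in particular $\sigma_N(h)\ge\lambda_Y$.

For the opposite inequality, let $\eps>0$. By \eqref{elem} there is an elementary crack $v\in\Vs_1$ with $L_{\sigma_1}(v)=1$ and $S_0(v)\le\lambda_Y+\eps$. The function $v_h(x):=h^{-1}v(x/h)$ satisfies $L_{\sigma_h}(v_h)=1$, $S_0(v_h)=S_0(v)$ and $b_h(v_h)=h^{-2}b_1(v)$. By \eqref{semi3} and \eqref{rupture},
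$$
\Ws_h'(m)\le\lambda_Y+\eps+C_\eps h^{-1/2}\qquad\text{for a.e. }m>0 .
$$
This proves (b). \qed

\section{Proof of Theorem \ref{main3}}
\label{main3sec}
It is convenient to normalize the intensity of the singularity. We set
$$
p:=\alpha+\tfrac12\ge1,\qquad
\tau_h:=\frac{\sigma_h}{kh^{1-\alpha}},\qquad
f_h(\mu):=\Ws_h(kh^{1-\alpha}\mu).
$$
Then $f_h(\mu)$ is the infimum of $b_h+S$ under the constraint $L_{\tau_h}(w)=\mu$, and
\begin{equation}
\label{normal}
\esssup_{\mu>0} f_h'=kh^{1-\alpha}\sigma_N(h),\qquad
\Es(w)=b_h(w)+S(w)+\frac{k^2}{2I_1}\,h^{-2\alpha}L_{\tau_h}(w)^2 .
\end{equation}
By (N) we have
\begin{equation}
\label{tauconv}
|\tau_h-\sigma_\infty|\le Ch^{\alpha-\beta}|x|^{\beta-1}\qquad\text{in }W\cap B_{r_1h}.
\end{equation}
We also write $\tau_\infty:=\sigma_\infty$. The elements of $\Vs_\infty$ with support in $B_{r_1h}$ belong to $\Vs_h$.

Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and let $\sigma^R:=\Ds(\chi(\cdot/R)A_\infty)$. This field is supported in $B_R$, and it is equilibrated in $\Om_h$ if $R\le r_1h$. The first lemma shows that a displacement with surface energy $Y$ interacts with the load essentially within a distance of order $Y$ from the vertex.

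\begin{lemma}
\label{local}
There is $\eta_0>0$ with the following property. Let $h\in\,]0,+\infty]$, $1\le Y\le\eta_0h$ and $Y\le R\le r_1h$, with $R$ finite. If $w\in\Vs_h$ and $S(w)\le Y$, then
\begin{align}
\label{local1}
|L_{\tau_h}(w)-L_{\sigma^R}(w)|&\le C\Big[\Big(\frac YR\Big)^{1-\alpha}+\Big(\frac Yh\Big)^{\beta-\alpha}\Big]Y^\alpha\big(1+\|e(w)\|\big),\\
\label{local2}
|L_{\tau_h}(w)|&\le CY^\alpha\big(1+\|e(w)\|\big).
\end{align}
\end{lemma}

\begin{proof}
By \eqref{tauconv}, the case $h=+\infty$ follows from the case of finite $h$ by passing to the limit. So let $h$ be finite. The field $\sigma^{r_1h}-\sigma^R$ is equilibrated and bounded by $CR^{\alpha-1}$. By Proposition \ref{key}, its contribution to \eqref{local1} is at most $CR^{\alpha-1}Y(1+\|e(w)\|)$.

The remainder $\vartheta:=\tau_h-\sigma^{r_1h}$ is equilibrated, and $|\vartheta|\le Ch^{\alpha-\beta}\dist(\cdot,hZ)^{\beta-1}$. Let $A$ be its stress function. For $z\in hZ$, let $q_z$ be the polynomial which \eqref{airy} attaches to the component of $\Gamma_h$ containing $z$. Integrating from $z$, we obtain
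$$
|\nabla^j(A-q_z)(x)|\le Ch^{\alpha-\beta}|x-z|^{d-j+\beta-1}\qquad\text{in }\Om_h\cap B(z,ch),\quad0\le j\le d .
$$
Hence, if $\eta_0$ is small, the field
$$
\vartheta':=\sum_{z\in hZ}\Ds\Big(\chi\Big(\frac{\cdot-z}Y\Big)(A-q_z)\Big)
$$
is equilibrated, and satisfies $\|\vartheta'\|\le Ch^{\alpha-\beta}Y^\beta$ and $|\vartheta-\vartheta'|\le Ch^{\alpha-\beta}Y^{\beta-1}$. We use H\"older's inequality for $\vartheta'$ and Proposition \ref{key} for $\pm(\vartheta-\vartheta')$. This gives $|L_\vartheta(w)|\le Ch^{\alpha-\beta}Y^\beta(1+\|e(w)\|)$, and \eqref{local1} is proved.

Inequality \eqref{local2} follows by taking $R=Y$, since $\|\sigma^Y\|\le CY^\alpha$.
\end{proof}

\begin{lemma}
\label{cutoff}
Let $n$ be a large enough integer, let $Y\ge1$, and let $R_*:=4^nnY$. Let $w\in SBD(W\cap B_{R_*})$ satisfy $\Es(w)\le Y$. Then there are $R\in[nY,R_*/4]$ and $w'\in\Vs_\infty$, with support in $\overline{B_{3R}}$, such that
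$$
e(w')=e(w)\ \text{ in }W\cap B_R,\qquad \Es(w')\le\Es(w)+CY/n .
$$
\end{lemma}

\begin{proof}
Among the radii $4^jnY$, with $0\le j<n$, we choose $R$ so that the energy $E_R$ of $w$ in $W\cap\{R<|x|<4R\}$ is at most $Y/n$. In particular $E_R\le R/n^2$.

Let $X:=W\cap\{2R<|x|<3R\}$. We cover $X$ by a finite chain of convex open subsets of $W\cap\{R<|x|<4R\}$ in which consecutive sets overlap. We take this chain to be the dilation by $R$ of a fixed one. We apply Proposition \ref{korn} in each set, and we call $G$ the union of all the discs so obtained. They are finitely many, and their size is at most $CE_R\le CR/n^2$. For $n$ large they cover at most half of each overlap. So we can compare the rigid motions of consecutive sets by \eqref{affine}, and we find a single rigid motion $\omega$ with
$$
\int_{X\setminus G}|w-\omega|^2\,dx\le C(R^2+R)E_R\le CR^2E_R .
$$
We discard the discs which do not meet $X$. The remaining ones do not meet $B_R$.

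Let $\phi\in C_c^\infty(B_{3R})$ satisfy $0\le\phi\le1$, $\phi=1$ on $B_{2R}$ and $|\nabla\phi|\le C/R$. We set $w':=\phi\,(w-\omega)\1_{W\setminus G}$. Outside $G$ we have $e(w')=\phi\,e(w)+(w-\omega)\odot\nabla\phi$ and $[w']=\phi[w]$. Thus the elastic energy increases by at most $CE_R$, and the surface energy increases by at most $G_c\hs(\partial G)\le CE_R$.
\end{proof}

\begin{lemma}
\label{bounds}
For $h\in\,]0,+\infty]$ the following hold.
\begin{itemize}
\item[(a)] $f_h(\mu)\le C\mu^{1/p}$ for all $\mu>0$.
\item[(b)] For every $\eps>0$ there are $\mu_0,h_0>0$ such that $f_h'\le\eps$ a.e.\ in $]0,2\mu_0[$ if $h\ge h_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ be an elementary crack supported in $W\cap B_1$, with $L_{\sigma_\infty}(v)=1$, and let $v_r(x):=r^\alpha v(x/r)$. By \eqref{tauconv} we have $L_{\tau_h}(v_r)\ge r^{2\alpha}/2$ for $r\le ch$. Moreover $\|e(v_r)\|^2\le Cr^{2\alpha}$, and every multiple of $v_r$ has surface energy at most $Cr$. Hence $f_h(\mu)\le C(\mu^2r^{-2\alpha}+r)$ for $r\le ch$. If $\mu^{1/p}\le ch$ we take $r=\mu^{1/p}$, and otherwise we use \eqref{rupture}. This proves (a).

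Since $\sigma_\infty$ is unbounded, by \eqref{elem} we can also require that $S_0(v)\le\eps/8$. We have $L_{\tau_h}(v)\ge\frac12$ for $h$ large. Then \eqref{semi1} and \eqref{semi0} give $f_h'(\mu)\le C_\eps\mu+\eps/2$, and (b) follows.
\end{proof}

\begin{lemma}
\label{compare}
For all $\eps,\mu_0>0$ there is $\eta>0$ such that
$$
|f_h(\mu)-f_\infty(\mu)|\le\eps\mu^{1/p}\qquad\text{whenever }\mu_0\le\mu\le\eta h^p .
$$
Moreover there is $R_0$ such that, for every $\mu\ge\mu_0$, some $w\in\Vs_\infty$ with support in $B_{R_0\mu^{1/p}}$ satisfies $L_{\sigma_\infty}(w)=\mu$ and $\Es(w)\le f_\infty(\mu)+\eps\mu^{1/p}$.
\end{lemma}

\begin{proof}
If $\mu\le\eta h^p$, then $h^{-2\alpha}\mu^2\le\eta^{2\alpha/p}\mu^{1/p}$. By \eqref{normal}, we may therefore replace $f_h(\mu)$ by
$$
\tilde f_h(\mu):=\inf\{\Es(w)\,:\,w\in\Vs_h,\ L_{\tau_h}(w)=\mu\}.
$$
Of course $\tilde f_\infty=f_\infty$. By Lemma \ref{bounds} there is $C_1$, depending on $\mu_0$, such that $Y:=C_1\mu^{1/p}$ is larger than $1$, $\tilde f_h(\mu)$ and $\tilde f_\infty(\mu)$.

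Let $\delta\in\,]0,\frac12[$. We first choose $n$ large, and then $\eta$ so small that $Y/h\le C_1\eta^{1/p}$ is small and $4^nnY\le r_1h$. Let $i,j\in\{h,\infty\}$, and let $w\in\Vs_i$ satisfy $L_{\tau_i}(w)=\mu$ and $\Es(w)\le Y$. Lemma \ref{cutoff} gives $R\ge nY$ and $w'\in\Vs_h\cap\Vs_\infty$ with
$$
\Es(w')\le\Es(w)+\delta Y,\qquad L_{\sigma^R}(w')=L_{\sigma^R}(w).
$$
Applying \eqref{local1} to $w$ and to $w'$, with $2Y$ in place of $Y$, we get
$$
|L_{\tau_j}(w')-\mu|\le C\big[n^{\alpha-1}+(Y/h)^{\beta-\alpha}\big]Y^p\le\delta\mu .
$$
Multiplying $w'$ by $\mu/L_{\tau_j}(w')$, we conclude that
$$
\tilde f_j(\mu)\le(1-\delta)^{-2}\big(\tilde f_i(\mu)+\delta Y\big).
$$
For $\delta$ small, the two cases with $i\ne j$ give the first statement. The case $i=j=\infty$, in which $h$ plays no role, gives the second one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By \eqref{semi1} and Lemma \ref{bounds}(a) we have
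\begin{equation}
\label{tail}
f_h'(\mu)\le C\mu^{1/p-1}\qquad\text{for }h\in\,]0,+\infty].
\end{equation}
Together with Lemma \ref{bounds}(b), this shows that $\kappa<+\infty$. By \eqref{local2}, $L_{\sigma_\infty}$ is bounded on $\{\Es\le1\}$. So $f_\infty(\mu)\ge1$ for $\mu$ large, and $\kappa>0$.

We claim that
\begin{equation}
\label{claim}
\lim_{\eta\to0}\limsup_{h\to+\infty}\Big|\esssup_{0<\mu<\eta h^p}f_h'(\mu)-\kappa\Big|=0 .
\end{equation}
By Lemma \ref{compare}, $f_h\to f_\infty$ pointwise. Passing to the limit in the difference quotients, we see that for every $\eta$ the lower limit of the essential supremum in \eqref{claim} is at least $\kappa$.

For the upper bound, by Lemma \ref{bounds}(b) we fix $\mu_0$ so that $f_h'\le\kappa$ in $]0,2\mu_0[$ for $h$ large. For $\mu\ge\mu_0$ we have $\mu^{1/p}\le C\mu$. Thus, given $\theta\in\,]0,\frac12]$, Lemma \ref{compare} provides $\eta$ such that $|f_h(\mu)-f_\infty(\mu)|\le\theta^2\mu$ on $[\mu_0,\eta h^p]$. By \eqref{semi2} and Lemma \ref{bounds}(a),
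$$
f_h'(\mu)\le\frac{f_\infty(\mu)-f_\infty((1-\theta)\mu)}{\theta\mu}+C\theta\le\kappa+C\theta
\qquad\text{for a.e. }\mu\in[2\mu_0,\eta h^p],
$$
with $C$ independent of $\theta$. This proves \eqref{claim}.

If $\alpha>\frac12$, then $p>1$, and by \eqref{tail} $f_h'\to0$ uniformly on $[\eta h^p,+\infty[$. So (a) follows from \eqref{claim} and \eqref{normal}. If $\alpha=\frac12$, then \eqref{claim} is statement (b), and \eqref{tail} shows that $f_h'$ is uniformly bounded. In both cases \eqref{law} holds for $h$ larger than or equal to some $h_0$. For $h\le h_0$, Theorem \ref{main1} gives $\frac12\sigma_N(h_0)\le\sigma_N(h)\le\lambda_L$.
\end{proof}

\section{Proof of Theorem \ref{main4}}
\label{main4sec}
Here $\alpha=\frac12$ and $p=1$. We write $K:=\sqrt{2G_c}$ and $L:=L_{\sigma_\infty}$. The results of Section \ref{main3sec} on $f_\infty$ are available, since (N) holds in the slit disc with $g=u_\infty$ on the boundary circle away from a traction-free arc around the slit; alternatively, their proofs for $h=+\infty$ use only Proposition \ref{key} in large slit discs, applied to the fields $\sigma^{R'}-\sigma^R$. Since $f_\infty(\mu)\le\kappa\mu$, it is enough to prove that
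$$
\kappa\le K\le\kappa':=\liminf_{\mu\to+\infty}f_\infty(\mu)/\mu .
$$

\medskip\noindent
\emph{Step 1: $\kappa\le K$.} For $t>0$ let $u^t:=u_\infty(\cdot-te_1)$ and $v^t:=u^t-u_\infty$. Let $v^t_R:=\chi(\cdot/R)v^t\in\Vs_\infty$, with $R>2t$. At infinity $v^t=O(|x|^{-1/2})$ and $\nabla v^t=O(|x|^{-3/2})$, so that $\nabla v^t_R\to\nabla v^t$ in $L^2$ as $R\to+\infty$. Integrating by parts we get $\int\nabla u^t\cdot\nabla v_R^t\,dx=0$ and
$$
L(v_R^t)=\int_0^t\frac1{\sqrt{2\pi x}}\;2\sqrt{\frac{2(t-x)}\pi}\,dx=t .
$$
Adding these two identities and letting $R\to+\infty$, we find $\|\nabla v^t\|^2=t$.

Let $0<\lambda<\kappa$. By Lemma \ref{semi}, $f_\infty(\mu)-\lambda\mu$ has a local minimum point $\mu_*$. Let $w\in\Vs_\infty$ satisfy $L(w)=\mu_*$ and $\Es(w)\le f_\infty(\mu_*)+\eps$, with $\eps\le1$. We set
$$
w_t:=w(\cdot-te_1),\qquad z:=w_t+\lambda v_R^t,\qquad P:=\int\nabla v^t\cdot\nabla w_t\,dx .
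$$
Outside $[0,t]\times\{0\}$, the jumps of $z$ in $W$ are the translates of those of $w$. Hence
$$
L(z)=\mu_*+P+\lambda t,\qquad
\Es(z)\le\Es(w)+\lambda P+\tfrac12\lambda^2t+G_ct+o(1)\quad\text{as }R\to+\infty .
$$
Since $|P|\le\sqrt t\,\|\nabla w\|\le C\sqrt t$, we can fix $t$, independently of $\eps$, so small that $L(z)$ lies in the neighborhood where $\mu_*$ is minimal. Then
$$
f_\infty(\mu_*)-\lambda\mu_*\le\Es(z)-\lambda L(z)\le f_\infty(\mu_*)-\lambda\mu_*+\eps+\big(G_c-\tfrac12\lambda^2\big)t+o(1).
$$
Letting $R\to+\infty$ and $\eps\to0$ we get $\lambda\le K$.

\medskip\noindent
\emph{Step 2: $K\le\kappa'$.} Let $\eps>0$. By Lemma \ref{compare} there are $R_0>0$, $\mu_j\nearrow+\infty$ and $w_j\in\Vs_\infty$, with support in $B_{R_0\mu_j}$, such that $L(w_j)=\mu_j$ and $\Es(w_j)\le(\kappa'+\eps)\mu_j$. The functions $v_j(x):=\mu_j^{-1/2}w_j(\mu_jx)$ are supported in $B_{R_0}$, and
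$$
L(v_j)=1,\qquad\tfrac12\|\nabla v_j\|^2+\int_{J_{v_j}}\varphi(\sqrt{\mu_j}\,|[v_j]|_\nu)\,d\hs\le\kappa'+\eps .
$$
Let $O:=B_{2R_0}\setminus\Gamma_\infty$, and let $y_j$ be the truncation of $v_j+Ku_\infty$ at the levels $\pm K\sup_O|u_\infty|$. Then $y_j=Ku_\infty$ in $O\setminus B_{R_0}$. Since truncation decreases both energies,
$$
\tfrac12\int_O|\nabla y_j|^2\,dx+\int_{J_{y_j}\cap O}\varphi(\sqrt{\mu_j}\,|[y_j]|_\nu)\,d\hs
\le G_c\int_O|\nabla u_\infty|^2\,dx+\kappa'+\eps-K .
$$
The sequence $y_j$ is bounded in $L^\infty(O)$, and therefore, by this inequality, in $BV(O)$. Let $y$ be one of its weak$^*$ limit points.

Choose $c>0$ with $c|\zeta|\le|\zeta|_\nu$, and let $\psi_j(s):=\varphi(c\sqrt{\mu_j}\,s)/G_c$. By concavity, $\psi_j$ satisfies the assumption of Proposition \ref{giac} with $d_j=\varphi(\mu_j^{1/4})/G_c$ and $c_j=c\mu_j^{1/4}d_j$. Hence $y\in SBV(O)$ and
$$
G_c\Big[\int_O|\nabla(y/K)|^2\,dx+\hs(J_y\cap O)-\int_O|\nabla u_\infty|^2\,dx\Big]\le\kappa'+\eps-K .
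$$
The left-hand side is nonnegative by Theorem \ref{bonnetdavid}. Since $\eps$ is arbitrary, $K\le\kappa'$. \qed

\section{Proof of Theorem \ref{main5}}
\label{main5sec}
Let $w(s)\in\Vs_h$ correspond to $u(s)$, and let $b(s):=b_h(w(s))$ and $M(s):=\int_0^sm\,d\lambda$. By (P2) we have $\int_0^s\Delta\,d\lambda=\frac12I_h\lambda(s)^2+M(s)$. So (P3) and \eqref{split} give
$$
0\le b(s)+D(s)\le\lambda(s)m(s)-M(s).
$$
It follows that $(M/\lambda)'=\lambda'(\lambda m-M)/\lambda^2\ge0$. Since $M/\lambda\to m(0)=0$ as $s\to0$, we get $M\ge0$. Therefore
\begin{equation}
\label{trap}
0\le\Ws_h(m(s))\le b(s)+D(s)\le\lambda(s)m(s)\qquad\text{for all }s .
\end{equation}

\medskip\noindent
\emph{Lower bounds.} Assume that $\sigma_1$ is bounded and $\lambda(s)<\lambda_Y$. By \eqref{slope0} and \eqref{trap}, on $[0,s]$ the function $m$ is nonnegative and cannot take small positive values. By continuity $m=0$ on $[0,s]$, and so $D(s)=0$. In particular $\lambda_*\ge\lambda_Y$.

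Under (N), let $\hat\lambda:=kh^{1-\alpha}\lambda$ and $\mu:=m/(kh^{1-\alpha})$. Then \eqref{trap} reads
$$
f_h(\mu)\le b+D\le\hat\lambda\mu .
$$
Choose $\mu_1$ with $f_\infty(\mu_1)\ge1$, so that $f_h(\mu_1)\ge\frac12$ for $h$ large. As long as $\hat\lambda\mu_1<\min\{\frac12,D_*\}$, the continuous function $\mu$ cannot reach $\mu_1$, and hence $D\le D_*$. This gives $\lambda_*\ge ch^{\alpha-1}$.

\medskip\noindent
\emph{Upper bounds.} The set $\{D\le D_*\}$ is an interval containing $0$, and $\lambda$ is continuous. So it suffices to bound $\lambda(s)$ at those times in this interval at which (P2) holds. At such a time
\begin{equation}
\label{bstress}
b\ge c\int_{\Om_h}|\lambda\sigma_h-\C e(u)|^2\,dx,\qquad\|\C e(u)\|_*\le a,\qquad S(w)\le D_* .
\end{equation}

If $\sigma_1$ is bounded, Proposition \ref{key} and \eqref{ewb} give $m\le C(1+\sqrt b)$ for $h$ large. By \eqref{trap} we get $b\le C(1+\lambda^2)$. If $\lambda\ge\lambda_Y+\eps$, then $|\lambda\sigma_h|_*-a\ge c_\eps\lambda$ on a set of measure $c_\eps h^2$. So \eqref{bstress} gives $b\ge c_\eps\lambda^2h^2$, which is impossible for $h$ large.

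Under (N), \eqref{local2} and \eqref{normal} give in the same way $\mu\le C(1+\sqrt b)$, and hence $b\le C_2(1+\hat\lambda^2)$. On the other hand $\lambda\sigma_h=\hat\lambda\tau_h$. Restricting the integral in \eqref{bstress} to $W\cap B_r$ and using \eqref{tauconv}, we obtain
$$
b\ge c\hat\lambda^2r^{2\alpha}-Cr^2
$$
for every fixed $r$ and for $h$ large. Choosing $r$ with $cr^{2\alpha}=2C_2$, we conclude that $\hat\lambda\le C$. \qed

\section{Two auxiliary propositions}
\label{auxsec}
It remains to establish the two estimates on which the previous sections rely.

\begin{proposition}
\label{key}
For every $\eps>0$ there is $C_\eps$, depending only on $\eps$, $\Om$, $\Gamma$ and the material, with the following property. If $h>0$, $\tau$ is bounded and equilibrated in $\Om_h$, and $w\in\Vs_h$ satisfies $S(w)\le h/C_\eps$, then
$$
L_\tau(w)\le\|\tau\|_*\,S(w)\Big(\frac{1+\eps}a+C_\eps\|e(w)\|\Big).
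$$
\end{proposition}

We say that a convex open set $V$ of diameter $r$ is \emph{$c_0$-round} if it contains a disc of radius $c_0r$.

\begin{proposition}
\label{korn}
Let $V$ be $c_0$-round with diameter $r$, and let $w\in SBD(V)$ with $e(w)\in L^2(V)$. Then there are a rigid motion $\omega$ and a finite family of discs, of size at most $CS(w)$, whose union $G$ satisfies
$$
\int_{V\setminus G}|w-\omega|^2\,dx\le C\big(r^2\|e(w)\|^2+rS(w)\big).
$$
The constant $C$ depends only on $c_0$ and on the material.
\end{proposition}

We shall repeatedly use that, if $V$ is $c_0$-round, $X\subseteq V$ and $|X|\ge c|V|$, then every affine function $\omega$ satisfies
\begin{equation}
\label{affine}
\sup_V|\omega|\le\frac C{|V|}\int_X|\omega|\,dx .
\end{equation}
The first lemma is a variant of the Korn--Poincar\'e inequality of \cite{CCF}, in which only a part of the jump set is treated as exceptional.

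\begin{lemma}
\label{slice}
There are $\theta_0,C>0$, depending only on $c_0$, with the following property. Let $V$ be $c_0$-round with diameter $r$, and let $w\in BD(V)$. Let $K$ be a Borel set such that $K\cap V$ is covered by a family of discs of size $l\le\theta_0r$. Then there are a rigid motion $\omega$ and a set $X\subseteq V$ such that
$$
|X|\le Crl,\qquad\int_{V\setminus X}|w-\omega|\,dx\le Cr\,|Ew|(V\setminus K).
$$
\end{lemma}

\begin{proof}
We may assume that $r=1$. Let $\gamma:=|Ew|(V\setminus K)$. We call $(x,y)\in V\times V$ \emph{good} if the segment $[x,y]$ does not meet $K$. Every orthogonal projection of $K\cap V$ on a line has length at most $2l$, so the pairs which are not good have measure at most $Cl$.

Let $H(x,y):=|(w(y)-w(x))\cdot(y-x)|$ if $d=2$, and $H(x,y):=|w(y)-w(x)|$ if $d=1$. For a.e.\ good pair, $H(x,y)$ is bounded by the variation, outside $K$, of the slice of $w$ along the line through $x$ and $y$. Writing $y-x$ in polar coordinates and using the slicing formula for $Ew$, we see that the integral of $H$ over the good pairs is at most $C\gamma$.

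Fix three discs in $V$ of radius $c_0/20$, centered at the vertices of an equilateral triangle of side $c_0/2$. If $\theta_0$ is small, by Fubini's theorem and Chebyshev's inequality we can choose points $z_1,z_2,z_3$, one in each disc, such that:
\begin{itemize}
\item[-] the pairs $(z_i,z_j)$ with $i\neq j$ are good, and $H(z_i,z_j)\le C\gamma$;
\item[-] the set $X_i$ of all $y$ for which $(z_i,y)$ is not good has measure at most $Cl$;
\item[-] $\int_{V\setminus X_i}H(z_i,y)\,dy\le C\gamma$.
\end{itemize}
Let $X:=X_1\cup X_2\cup X_3$. If $d=1$ we take $\omega:=w(z_1)$. If $d=2$, the infinitesimal rigidity of the triangle gives a rigid motion $\omega$ with $|w(z_i)-\omega(z_i)|\le C\gamma$ for $i=1,2,3$. Then
$$
|w(y)-\omega(y)|\le C\sum_i|(w(y)-\omega(y))\cdot(y-z_i)|\le C\sum_iH(z_i,y)+C\gamma,
$$
and we integrate over $V\setminus X$.
\end{proof}

Given $\theta\in\,]0,\frac14]$ and a countable family $\fs$ of closed discs $D_j$ with radii $r_j>0$, we set
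$$
U(\fs):=\Big\{x\in\R^2\,:\,\sum_{D_j\subseteq B(x,r)}r_j>\theta r\ \text{ for some }r>0\Big\}.
$$

\begin{lemma}
\label{maximal}
Let $\fs$ have finite size $l$ and union $K$. Then $U(\fs)$ is open, contains $K$, and is covered by a family of closed discs of size at most $5l/\theta$. If $z\notin U(\fs)$ and $r>0$, the discs of $\fs$ which meet $B(z,r)$ have size at most $2\theta r$.
\end{lemma}

\begin{proof}
The set is open because finitely many discs suffice for the strict inequality. It contains $D_j$ because $D_j\subseteq B(x,3r_j)$ for $x\in D_j$. The covering is given by Vitali's lemma. If $D_j$ meets $B(z,r)$, then $D_j\subseteq B(z,r+2r_j)$. Hence $r_j\le\theta(r+2r_j)$, which gives $r_j\le r/2$. So all these discs are contained in $B(z,2r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We may assume that $S(w)>0$ and $\eps\le1$. For $\delta>0$ we split the jump set by setting
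$$
K_0:=\{x\in J_w\,:\,|[w]|_\nu>\delta\},\qquad \pi:=|[w]|_\nu\,\hs\llcorner(J_w\setminus K_0).
$$
Since $\varphi$ is nondecreasing and concave,
\begin{equation}
\label{twoparts}
\hs(K_0)\le\frac{S(w)}{\varphi(\delta)},\qquad\pi(\R^2)\le\frac\delta{\varphi(\delta)}\,S(w).
\end{equation}
In Steps 1--3 the constants $c$, $C$ and $\theta$ do not depend on $\delta$ or $\eps$.

\medskip\noindent
\emph{Step 1: removing the stress near $\Gamma_h$.} Let $\tau=\Ds A$. Since $\Om$ is Lipschitz, \eqref{airy} implies that
$$
|\nabla^j(A-q_i)|\le C\|\tau\|_*\dist(\cdot,\Gamma_h^i)^{d-j}\qquad\text{in }\Om_h,\quad0\le j\le d .
$$
Let $\rho:\R^2\to\,]0,ch]$ be $1$-Lipschitz. Using a partition of unity at scale $\rho/100$, we construct a smooth function $\phi$ with $|\nabla^j\phi|\le C\rho^{-j}$ for $j\le2$, such that $\phi=0$ on $\{\dist(\cdot,\Gamma_h)\le\rho/4\}$ and $\phi=1$ on $\{\dist(\cdot,\Gamma_h)\ge\rho/2\}$. If $c$ is small, the sets $\{\dist(\cdot,\Gamma^i_h)<\rho\}$ are disjoint. We set $A_\rho:=q_i+\phi\,(A-q_i)$ in each of them, and $A_\rho:=A$ elsewhere. Then $\tau_\rho:=\Ds A_\rho$ satisfies
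\begin{equation}
\label{cutstress}
\|\tau_\rho\|_*\le C\|\tau\|_*,\qquad
\tau_\rho=0\ \text{ on }\{\dist(\cdot,\Gamma_h)<\rho/4\},\qquad
\tau_\rho=\tau\ \text{ on }\{\dist(\cdot,\Gamma_h)>\rho/2\}.
\end{equation}

\medskip\noindent
\emph{Step 2: an estimate for smooth fields.} Let $\fs$ be a family of closed discs, of size at most $ch$, whose union $K$ contains $K_0$. Let $U:=U(\fs)$, where $\theta$ is small and depends only on $\Om$. Assume that $A\in C^\infty(\Omb_h)$, and that $A=q_i$ on $\{\dist(\cdot,\Gamma_h^i)<\rho_0\}$ for every $i$ and some small $\rho_0>0$. We claim that
\begin{equation}
\label{smoothkey}
L_\tau(w)\le\int|\tau|_*\,d\pi+C\|\tau\|_*\Big(\int_U|e(w)|\,dx+\pi(U\setminus K)\Big).
\end{equation}

We apply Step 1 with $\rho:=\max\{\dist(\cdot,U^c),\rho_0\}$, and we write $\tilde\tau:=\tau_\rho$. This field is smooth and divergence free, it vanishes near $\Gamma_h$, and it coincides with $\tau$ on $U^c$. Hence
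\begin{equation}
\label{gauss}
\int\tilde\tau\cdot dEv=0\qquad\text{for every }v\in SBD(\R^2\setminus\Gamma_h)\text{ which vanishes outside }\Om_h .
\end{equation}

We take a Whitney covering of $U$ by discs $B^i=B(x_i,s_i)$, with $s_i=\dist(x_i,U^c)/100$, such that the doubled discs $2B^i$ have bounded overlap. Let $\chi_i\in C_c^\infty(B^i)$ be a partition of unity in $U$, with $|\nabla\chi_i|\le C/s_i$. Let $I$ be the set of indices for which $B^i$ meets the support of $\tilde\tau$. If $i\in I$, by \eqref{cutstress} $B^i$ contains a point at distance at least $99s_i/4$ from $\Gamma_h$. So $2B^i$ does not meet $\Gamma_h$, and $w\in BD(2B^i)$.

Let $\gamma:=|Ew|\llcorner K^c$. The disc $2B^i$ is contained in $B(z,103s_i)$ for some $z\notin U$. By Lemmas \ref{maximal} and \ref{slice}, for $i\in I$ there are a rigid motion $\omega_i$ and a set $X_i$ with
\begin{equation}
\label{omegai}
|X_i|\le C\theta s_i^2,\qquad\int_{2B^i\setminus X_i}|w-\omega_i|\,dx\le Cs_i\,\gamma(2B^i).
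\end{equation}
For $\theta$ small, \eqref{omegai} and \eqref{affine} have three consequences.
\begin{itemize}
\item[(i)] If $B^i\not\subseteq\Om_h$, then $w=0$ on a fixed fraction of $2B^i$, because $\Om$ is Lipschitz. Thus $\sup_{2B^i}|\omega_i|\le C\gamma(2B^i)/s_i$, and we may and do take $\omega_i=0$.
\item[(ii)] If $i,j\in I$ and $B^i\cap B^j\ne\emptyset$, then $\sup_{B^j}|\omega_i-\omega_j|\le C(\gamma(2B^i)+\gamma(2B^j))/s_j$.
\item[(iii)] Comparing $\omega_i$ with the rigid motion given by Poincar\'e's inequality in $BD(2B^i)$, we get $\int_{B^i}|w-\omega_i|\,dx\le Cs_i|Ew|(2B^i)$.
\end{itemize}
By (i), we can use $v=\chi_i(w-\omega_i)$ in \eqref{gauss}. Summing over $i\in I$ we obtain
$$
\int_U\tilde\tau\cdot dEw=-\int_{U\cap\Om_h}\tilde\tau\cdot\sum_{i\in I}(w-\omega_i)\odot\nabla\chi_i\,dx,
$$
where the exchange of sum and integral is justified by (iii). On the support of $\tilde\tau$ in $U$ we have $\sum_{i\in I}\nabla\chi_i=0$. So in $B^j$, with $j\in I$, we may replace $w$ by $\omega_j$ in the last integrand. By (ii) and the bounded overlap,
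$$
\Big|\int_U\tilde\tau\cdot dEw\Big|\le C\|\tau\|_*\,\gamma(U)\le C\|\tau\|_*\Big(\int_U|e(w)|\,dx+\pi(U\setminus K)\Big).
$$
Finally we use \eqref{gauss} with $v=w$, and we find
$$
L_\tau(w)=\int_{J_w\setminus U}\tau\cdot([w]\odot\nu)\,d\hs+\int_U\tilde\tau\cdot dEw-\int_U\tau\cdot e(w)\,dx .
$$
Since $K_0\subseteq U$, the first term on the right is at most $\int|\tau|_*\,d\pi$. This proves \eqref{smoothkey}.

\medskip\noindent
\emph{Step 3: approximation.} Let $\tau$ be any bounded equilibrated field. We claim that there are fields $\tau^n$ as in Step 2 such that
\begin{equation}
\label{approx}
\tau^n\to\tau\ \text{ in }L^2,\qquad\|\tau^n\|_*\le C\|\tau\|_*,\qquad
\limsup_n|\tau^n(x)|_*\le\|\tau\|_*\ \text{ for all }x\in\Omb_h\setminus\Gamma_h .
\end{equation}
Apply Step 1 with $\rho\equiv1/n$. Let $\bar A\in C^\infty(\R^2)$ be equal to $q_i$ near each $\Gamma_h^i$. We regularize $A_\rho-\bar A$, which vanishes near $\Gamma_h$, in the usual way for Lipschitz domains. Namely, we take a finite partition of unity $(\phi_j)$ on $\Omb_h$, and on the support of each $\phi_j$ we translate the function, so that only its values in $\Om_h$ are used, and mollify it. If $A^j$ is the result, we set $\tau^n:=\Ds(\bar A+\sum_j\phi_jA^j)$.

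As the regularization parameter tends to zero, $A^j\to A_\rho-\bar A$ in $C^{d-1}$ and in $H^d$. Since $\sum_j\phi_j=1$, the terms in which some derivative falls on $\phi_j$ have a sum which tends to zero uniformly. Up to a uniformly small error, $\tau^n(x)$ is therefore an average of values of $\tau_\rho$ near $x$. As $|\cdot|_*$ is convex, \eqref{approx} follows from \eqref{cutstress} if the parameter is small enough.

The measure $\pi$ is finite and concentrated on $\Omb_h\setminus\Gamma_h$. So we can pass to the limit in \eqref{smoothkey} by Fatou's lemma, and we obtain
\begin{equation}
\label{almostkey}
L_\tau(w)\le\|\tau\|_*\Big(\pi(\R^2)+C\pi(U\setminus K)+C|U|^{1/2}\|e(w)\|\Big).
\end{equation}

\medskip\noindent
\emph{Step 4: choice of the discs.} Choose $\delta$ with $\delta/\varphi(\delta)\le(1+\eps/3)/a$. Choose an integer $n$ with $C/n\le\eps/3$, where $C$ is the constant in \eqref{almostkey}. By \eqref{twoparts}, $K_0$ is covered by a family $\fs_0$ of size at most $2S(w)/\varphi(\delta)$. Inductively, let $\fs_{j+1}$ be the family covering $U(\fs_j)$ given by Lemma \ref{maximal}, and let $G_j$ be the union of $\fs_j$. Then
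$$
K_0\subseteq G_0\subseteq U(\fs_0)\subseteq G_1\subseteq U(\fs_1)\subseteq\cdots .
$$
For $j\le n$ the size of $\fs_j$ is at most $2(5/\theta)^nS(w)/\varphi(\delta)$. This is less than $ch$ if $S(w)\le h/C_\eps$ and $C_\eps$ is large.

The sets $U(\fs_j)\setminus G_j$ are disjoint. Hence for some $j<n$ we have $\pi(U(\fs_j)\setminus G_j)\le\pi(\R^2)/n$. We apply \eqref{almostkey} with $\fs=\fs_j$. Since $U$ is covered by $\fs_{j+1}$, we have $|U|^{1/2}\le C_\eps S(w)$. The conclusion follows from \eqref{twoparts}, because $(1+\eps/3)^2\le1+\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{korn}]
If $S(w)=0$ this is the classical Korn--Poincar\'e inequality, so let $S(w)>0$. Define $K_0$ and $\pi$ as in the previous proof, with $\delta=1$. Let $\fs$ be a family of closed discs, of size at most $CS(w)$, whose union $K$ contains $K_0$. Let
$$
U:=U(\fs)\cup\{x\,:\,\pi(B(x,s))>s\ \text{ for some }s>0\},
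$$
where $\theta$ is small and depends only on $c_0$. By Lemma \ref{maximal}, Vitali's lemma and \eqref{twoparts}, $U$ is covered by a family of discs of size at most $CS(w)$. Let $\gamma:=|Ew|\llcorner(V\setminus K)$, so that $\gamma\le|e(w)|\,dx+C\pi$.

Let $x\in V\setminus U$ be a Lebesgue point of $w$. We set $s_j:=2^{-j}r$ and $V_j:=x+2^{-j}(V-x)$. These sets are nested and $c_0$-round, and $x\in V_j\subseteq V\cap B(x,2s_j)$. By Lemmas \ref{maximal} and \ref{slice}, there are rigid motions $\omega_j$ and sets $X_j$ such that
$$
|X_j|\le|V_j|/16,\qquad\int_{V_j\setminus X_j}|w-\omega_j|\,dy\le Cs_j\gamma(V_j).
$$
Since $V_0=V$, we can take $\omega:=\omega_0$ independent of $x$. By \eqref{affine} we have $|\omega_j(x)-\omega_{j+1}(x)|\le C\gamma(V_j)/s_j$, and $|\omega_j(x)-w(x)|\le C\gamma(V_j)/s_j+o(1)$ as $j\to+\infty$. Therefore
$$
|w(x)-\omega(x)|\le C\sum_{j\ge0}\frac1{s_j}\int_{V\cap B(x,2s_j)}|e(w)|\,dy+C\sum_{j\ge0}\frac{\pi(B(x,2s_j))}{s_j}.
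$$
By Young's inequality, the $j$-th term of the first sum has $L^2$ norm at most $Cs_j\|e(w)\|$. The $j$-th term of the second sum is at most $2$ outside $U$, and its integral is at most $Cs_j\pi(V)$. So its norm in $L^2(V\setminus U)$ is at most $C(s_jS(w))^{1/2}$. Summing over $j$ we get
$$
\int_{V\setminus U}|w-\omega|^2\,dx\le C\big(r^2\|e(w)\|^2+rS(w)\big).
$$
This is trivially true, with $\omega=0$, if $|V\setminus U|=0$. Since $w\in L^2(V)$, by dominated convergence we can replace $U$ by the union of finitely many of the discs which cover it, at the price of doubling $C$.
\end{proof}

\end{document}
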